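\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mult}{\mathrm{mult}}

\title[Cohomological matrix-tree theorem by double counting]{Matrix-tree theorem for cohomological networks\\ by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the all-minors matrix-tree theorem for source-synchronized and cohomological electrical networks, due to Pylyavskyy, Shirokovskikh, and Skopenkov. We expand the unknown currents in the fundamental cycles of a spanning tree, sum over all trees, and regroup the terms. Kirchhoff's voltage law then eliminates the currents. The proof uses only the multilinearity, antisymmetry, and multiplicativity of determinants of the same order as the minor. It needs no Kirchhoff matrix, Schur complement, Cauchy--Binet formula, or classical matrix-tree theorem, and no signs have to be computed.
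\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The response matrix of an electrical network records how currents depend on applied voltages. The voltages can be applied in many ways: at boundary vertices, by batteries on edges, or along nontrivial cycles of a surface. Pylyavskyy, Shirokovskikh, and Skopenkov~\cite{PSS} have unified these boundary conditions in the notions of \emph{source-synchronized} and \emph{cohomological} networks; see Sec.~\ref{sec-networks}. Their main theorem expresses each $k\times k$ minor of the response matrix as a sum over connected spanning subgraphs with $k$ independent cycles, divided by a sum over spanning trees. In this note, we derive it directly from the two Kirchhoff laws.

The idea is visible already for a triangle; see Fig.~\ref{fig-triangle}. Let its edges be directed cyclically and have conductances $c_1,c_2,c_3$ and source voltages $\mathcal E_1,\mathcal E_2,\mathcal E_3$. By the current law, all three edges carry the same current $x$. Multiply $x$ by the total weight of the spanning trees:
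$$
(c_2c_3+c_1c_3+c_1c_2)\,x
=c_1c_2c_3\left(\frac{x}{c_1}+\frac{x}{c_2}+\frac{x}{c_3}\right)
=c_1c_2c_3\,(\mathcal E_1+\mathcal E_2+\mathcal E_3).
$$
Adding the missing edge to each tree has produced exactly the sum that appears in the voltage law. We show that the same computation works for any graph and any minor, if $k$ edges are added at once.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8,thick]
\foreach \s/\rot in {0/0,3.5/120,7/240}{
  \begin{scope}[xshift=\s cm,rotate=\rot]
    \draw[blue] (210:1)--(90:1)--(330:1);
    \draw[red,dashed] (210:1)--(330:1);
    \foreach \ang in {90,210,330}{\fill (\ang:1) circle (2pt);}
  \end{scope}
}
\begin{scope}[xshift=11.5cm]
  \draw[blue] (210:1)--(90:1)--(330:1)--cycle;
  \foreach \ang in {90,210,330}{\fill (\ang:1) circle (2pt);}
\end{scope}
\node at (1.75,0.2) {$+$};
\node at (5.25,0.2) {$+$};
\node at (9.25,0.2) {$=$};
\node at (0,-1.2) {$c_2c_3\,x$};
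\node at (3.5,-1.2) {$c_1c_3\,x$};
\node at (7,-1.2) {$c_1c_2\,x$};
\node at (11.5,-1.2) {$c_1c_2c_3(\mathcal E_1+\mathcal E_2+\mathcal E_3)$};
\end{tikzpicture}
\caption{The proof for a triangle. The weight of each spanning tree (solid) is multiplied by the current through the remaining edge (dashed). The sum no longer involves the current.}
\label{fig-triangle}
\end{figure}

Formulae of this kind begin with Kirchhoff's expression for currents through spanning trees~\cite{Kirchhoff}. Chaiken~\cite{Chaiken} treated all minors of the Kirchhoff matrix. Minors of the response matrix were studied for the Dirichlet boundary condition by Curtis, Ingerman, and Morrow~\cite{CIM} and Kenyon and Wilson~\cite{KW}, for networks on surfaces by Lam, Lo, and Yuen~\cite{LLY}, and for superport networks by Newton~\cite{Newton}. The proof of the general theorem in \cite[Secs.~6--9]{PSS} passes through a connection decomposition, a parafermionic observable, a sign-reversing involution, and double-dimer configurations.

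The closest work to ours, and the source of the shortest earlier argument that we know, is by Kassel and L\'evy \cite[Secs.~1.3.1 and~1.4]{KL}. Their formula for the partition function of determinantal connected subgraphs is the case of principal minors, for arbitrary real sources. They give two proofs by linear algebra. According to a remark of Kassel recorded in~\cite{LLY}, the formula for all minors on surfaces can also be deduced from~\cite{KL}.

We prove both main results of~\cite{PSS} in full (Theorem~\ref{th-main} and Corollary~\ref{cor-main} in Sec.~\ref{sec-theorem}), using the following tools:
\begin{itemize}
\item \emph{fundamental cycles} of a spanning tree;
\item \emph{the multiplicity form} of a subgraph;
\item \emph{double counting} of spanning trees with $k$ additional edges.
\end{itemize}

\emph{Fundamental cycles} go back to Kirchhoff. Nerode and Shank~\cite{NS} proved his formula for currents by averaging the expansion in these cycles over all spanning trees; see also~\cite{CCK}. For $k=1$, our argument is essentially theirs. See Sec.~\ref{ssec-electrical}.

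\emph{The multiplicity form} is the coefficient of a subgraph in the theorem, regarded as a multilinear function of $k$ sources. When the sources are single edges, its value can be read off in a basis of fundamental cycles (Lemma~\ref{l-edges}). See Sec.~\ref{sec-form}.

\emph{Double counting} turns a sum over trees with $k$ additional edges into a sum over connected subgraphs. Such a regrouping occurs in the first proof of Kassel and L\'evy, who reach it through their mean projection theorem for exterior powers \cite[Theorem~5.9]{KL-Gr}. Our contribution is to apply it to the $k$ \emph{unknown currents}, all expanded along one tree. Then the current law is enough to start the computation, and the voltage law is enough to finish it. See Sec.~\ref{sec-counting}.

Thus the circuit equations are never solved, and what we claim as new is only this way of proving the theorem. In Sec.~\ref{sec-comparison}, we compare it with the earlier ones.

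\section{Networks}
\label{sec-networks}

In this section, we recall the two kinds of networks from~\cite{PSS}. We present both as ordinary networks equipped with a list of sources.

\subsection{Electrical networks}
\label{ssec-electrical}

Let $S$ be a finite connected directed graph with $n$ vertices, possibly with loops and multiple edges. Edge directions are ignored when we speak of connectivity, trees, and simple cycles. All subgraphs are spanning, that is, contain all $n$ vertices.

For real functions $x$ and $y$ on the set of edges, put $\langle x,y\rangle:=\sum_e x(e)y(e)$. An edge or a set of edges is identified with its indicator function, so that $x=\sum_e x(e)\,e$. A function is a \emph{cycle} if, at each vertex, its sums over the incoming and the outgoing edges are equal. An oriented simple cycle of the graph is viewed as the cycle equal to $+1$ on the edges it traverses forwards, $-1$ on those it traverses backwards, and $0$ elsewhere. The integer-valued cycles vanishing outside a subgraph $G$ form the group $H_1(G;\mathbb Z)$.

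For a spanning tree $T$ and an edge $e\notin T$, the \emph{fundamental cycle} $\gamma_{T,e}$ is the unique simple cycle in $T\cup e$, oriented along $e$. The following fact is classical.

\begin{lemma}\label{l-fundamental}
For any spanning tree $T$ and any cycle $z$, we have
\begin{equation}\label{eq-fundamental}
z=\sum_{e\notin T}z(e)\,\gamma_{T,e}.
\end{equation}
For any subgraph $G\supset T$, the cycles $\gamma_{T,e}$ with $e\in G\setminus T$ form a basis of $H_1(G;\mathbb Z)$.
\end{lemma}

\begin{proof}
The difference of the two sides of~\eqref{eq-fundamental} is a cycle vanishing outside $T$. If it were nonzero, its support would be a forest with a leaf, and the cycle condition would fail at the leaf. This proves~\eqref{eq-fundamental}. Hence the listed cycles generate $H_1(G;\mathbb Z)$. They are independent because $\gamma_{T,e}$ is the only one of them that is nonzero on~$e$.
\end{proof}

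\begin{definition}\label{def-current}
An \emph{electrical network} is the graph $S$ together with a positive function $c$ on the edges, the \emph{conductance}. The \emph{weight} of a subgraph $G$ is $c(G):=\prod_{e\in G}c(e)$. Given a real function $\mathcal E$ on the edges, the \emph{source voltage}, the \emph{current} is the function $I$ on the edges obeying the two Kirchhoff laws:
\begin{itemize}
\item[(I)] $I$ is a cycle;
\item[(V)] $\langle\gamma,I/c\rangle=\langle\gamma,\mathcal E\rangle$ for each oriented simple cycle $\gamma$.
\end{itemize}
Here $I/c$ denotes the function $e\mapsto I(e)/c(e)$.
\end{definition}

By~\eqref{eq-fundamental}, law~(V) extends to all cycles $\gamma$. So the two laws say that $I$ is the vector representing the functional $\langle\,\cdot\,,\mathcal E\rangle$ on the space of cycles with the scalar product $\langle x,y/c\rangle$. In particular, the current exists, is unique, and depends linearly on $\mathcal E$.

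\begin{definition}\label{def-response}
Fix real functions $\omega^1,\dots,\omega^b$ on the edges, called \emph{sources}. Let $I^j$ be the current for $\mathcal E=\omega^j$. The \emph{response matrix} $L$ has the entry
$$
L_i^j:=\langle I^j,\omega^i\rangle
$$
in row $i$ and column $j$.
\end{definition}

The matrix $L$ is symmetric, because $L_i^j=\langle I^j,I^i/c\rangle$ by law~(V).

\subsection{Source-synchronized networks}

A network is \emph{source-synchronized} if its sources $\omega^1,\dots,\omega^b$ are pairwise disjoint sets of edges. Suppose that each edge of $\omega^j$ carries a battery of voltage $\mathcal E_j$, so that $\mathcal E=\sum_j\mathcal E_j\omega^j$. Then the total current through $\omega^i$ is $\sum_{e\in\omega^i}I(e)=\sum_jL_i^j\mathcal E_j$. Thus $L$ is the response matrix in the sense of \cite[Sec.~2.2]{PSS}.

\subsection{Cohomological networks}

A \emph{cohomological network} is a finite connected oriented cell complex $X$ with positive conductances on the edges of its $1$-skeleton $S$. (Connectivity is needed for spanning trees to exist.) The current produced by a class in $H^1(X;\mathbb R)$ is the cycle $I$ such that $I/c$ is a cocycle in this class. The \emph{response} sends the class to the homology class of $I$ in $H_1(X;\mathbb R)$; see \cite[Sec.~2.4]{PSS}.

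If a cocycle $\mathcal E$ represents the class, then the condition on $I/c$ says that $I/c-\mathcal E$ is a coboundary. The coboundary operator is the transpose of the boundary operator, so coboundaries are precisely the functions orthogonal to all cycles. The condition is therefore equivalent to law~(V).

As sources, take integer cocycles $\omega^1,\dots,\omega^b$ representing a basis of $H^1(X;\mathbb Z)$. In this basis and the dual basis of $H_1(X;\mathbb R)$, the response has the matrix $L$ of Definition~\ref{def-response}.

\section{All-minors matrix-tree theorem}
\label{sec-theorem}

In this section, we state the results; the proofs are in Secs.~\ref{sec-form}--\ref{sec-counting}.

Fix two subsets $P=\{p_1<\dots<p_k\}$ and $Q=\{q_1<\dots<q_k\}$ of $\{1,\dots,b\}$, which may intersect. Write $L_P^Q$ for the submatrix of $L$ with rows $P$ and columns $Q$, and likewise for other matrices.

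Call a subgraph $G$ \emph{$k$-cyclic} if it is connected and has $n+k-1$ edges. Equivalently, $G$ is a spanning tree with $k$ additional edges. By Lemma~\ref{l-fundamental}, the group $H_1(G;\mathbb Z)$ is then free of rank $k$. Choose any basis $\gamma_1,\dots,\gamma_k$ of it, and define the \emph{Gram matrix} $M$ and the \emph{multiplicity} of $G$ by
$$
M_i^j:=\sum_{l=1}^k\langle\gamma_l,\omega^i\rangle\langle\gamma_l,\omega^j\rangle
\qquad\text{and}\qquad
\mult_P^Q(G):=\det M_P^Q.
$$
We check in Sec.~\ref{sec-form} that all bases give the same multiplicity.

\subsection{Source-synchronized networks}

Here a subgraph is \emph{valid relative to $P$} if it has edges $a_1\in\omega^{p_1},\dots,a_k\in\omega^{p_k}$ whose removal leaves a spanning tree. These edges are distinct because the sources are disjoint, so a valid subgraph is $k$-cyclic.

\begin{theorem}[{\cite[Theorem~5.1]{PSS}}]\label{th-main}
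For any source-synchronized network, we have
\begin{equation}\label{eq-main}
\det L_P^Q=\frac{\sum_G\mult_P^Q(G)\,c(G)}{\sum_Tc(T)},
\end{equation}
where $G$ runs through the subgraphs that are valid relative to $P$ and valid relative to $Q$, and $T$ runs through the spanning trees.
\end{theorem}

\begin{example}
Let three parallel edges $e_1,e_2,e_3$ of conductances $c_1,c_2,c_3$ go from one vertex to another. Put $\omega^i=\{e_i\}$, $P=\{1,2\}$, and $Q=\{1,3\}$. The only $2$-cyclic subgraph is $S$ itself, and it is valid relative to both sets. In the basis $e_1-e_3$, $e_2-e_3$, we get $M_P^Q=\left(\begin{smallmatrix}1&-1\\0&-1\end{smallmatrix}\right)$, so the multiplicity is $-1$. Solving the circuit, we indeed find
$$
\det L_P^Q=\frac{1}{(c_1+c_2+c_3)^2}
\det\begin{pmatrix}c_1(c_2+c_3)&-c_1c_3\\-c_1c_2&-c_2c_3\end{pmatrix}
=\frac{-c_1c_2c_3}{c_1+c_2+c_3}.
$$
\end{example}

\subsection{Cohomological networks}

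Here a subgraph $G$ is \emph{valid relative to $P$} if it is $k$-cyclic and the restrictions of $\omega^{p_1},\dots,\omega^{p_k}$ to $G$ have linearly independent classes in $H^1(G;\mathbb Z)$.

\begin{corollary}[{\cite[Corollary~5.5]{PSS}}]\label{cor-main}
With this notion of validity, formula~\eqref{eq-main} holds for any cohomological network.
\end{corollary}

\subsection{Overview of the proof}

Both statements come from one identity for arbitrary real sources, in which the sum is over all $k$-cyclic subgraphs (Proposition~\ref{prop-main}). To prove it, we consider a sum over pairs consisting of a spanning tree $T$ and a sequence $A$ of $k$ further edges. By law~(I), the terms with a given tree $T$ add up to $c(T)\det L_P^Q$. By law~(V), the terms with a given union $G=T\cup A$ add up to $c(G)\,\mult_P^Q(G)$. It then remains to note that subgraphs which are not valid have multiplicity zero.

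\section{Multiplicity form}
\label{sec-form}

In this section, we write the minor and the multiplicities as values of multilinear forms. The sources are arbitrary real functions on the edges.

For cycles $z_1,\dots,z_k$, put
$$
D(z_1,\dots,z_k):=\det\big(\langle z_j,\omega^{p_i}\rangle\big)_{i,j=1}^k.
$$
Let $G$ be a $k$-cyclic subgraph and $\gamma_1,\dots,\gamma_k$ a basis of $H_1(G;\mathbb Z)$. For functions $x_1,\dots,x_k$ on the edges of $S$, define the \emph{multiplicity form}
\begin{equation}\label{eq-form}
m_G(x_1,\dots,x_k):=D(\gamma_1,\dots,\gamma_k)\cdot\det\big(\langle\gamma_l,x_j\rangle\big)_{l,j=1}^k.
\end{equation}
A change of basis multiplies both factors by the same number $\pm1$, the determinant of the transition matrix. So $m_G$ does not depend on the basis. By Definition~\ref{def-response} and the multiplicativity of the determinant, respectively,
\begin{equation}\label{eq-values}
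\det L_P^Q=D(I^{q_1},\dots,I^{q_k})
\qquad\text{and}\qquad
\mult_P^Q(G)=m_G(\omega^{q_1},\dots,\omega^{q_k}).
\end{equation}

\begin{lemma}\label{l-edges}
Let $G$ be a $k$-cyclic subgraph, let $a_1,\dots,a_k$ be any edges of $S$, and put $T:=G\setminus\{a_1,\dots,a_k\}$. If $T$ is a spanning tree, then $a_1,\dots,a_k$ are distinct edges of $G$, and
$$
m_G(a_1,\dots,a_k)=D(\gamma_{T,a_1},\dots,\gamma_{T,a_k}).
$$
Otherwise, $m_G(a_1,\dots,a_k)=0$.
\end{lemma}

\begin{proof}
The subgraph $T$ has at least $n-1$ edges, with equality only if $a_1,\dots,a_k$ are distinct edges of $G$. If $T$ is a spanning tree, take the basis $\gamma_l:=\gamma_{T,a_l}$ from Lemma~\ref{l-fundamental}. Then $\big(\gamma_l(a_j)\big)$ is the identity matrix, and~\eqref{eq-form} gives the required value.

Otherwise, $T$ contains a simple cycle. This cycle is a nontrivial linear combination of $\gamma_1,\dots,\gamma_k$ vanishing on every $a_j$. Hence the matrix $\big(\gamma_l(a_j)\big)$ is singular.
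\end{proof}

The observation in the last paragraph is also used in \cite[Remark~9.6]{PSS}.

\section{Double counting}
\label{sec-counting}

In this section, we carry out the main computation and deduce both results.

\begin{proposition}\label{prop-main}
For any electrical network with arbitrary real sources, we have
$$
\det L_P^Q\cdot\sum_Tc(T)=\sum_G\mult_P^Q(G)\,c(G),
$$
where $T$ runs through the spanning trees and $G$ through all $k$-cyclic subgraphs.
\end{proposition}

\begin{proof}
Write $J_j:=I^{q_j}$, and let $A=(a_1,\dots,a_k)$ denote a sequence of edges of $S$. In view of~\eqref{eq-values}, it suffices to justify the equalities
\begin{align*}
\sum_Tc(T)\,D(J_1,\dots,J_k)
&\overset{(1)}{=}\sum_{T,A}c(T)\,J_1(a_1)\cdots J_k(a_k)\,D(\gamma_{T,a_1},\dots,\gamma_{T,a_k})\\
&\overset{(2)}{=}\sum_{G,A}c(G)\,\frac{J_1(a_1)}{c(a_1)}\cdots\frac{J_k(a_k)}{c(a_k)}\,m_G(a_1,\dots,a_k)\\
&\overset{(3)}{=}\sum_Gc(G)\,m_G(J_1/c,\dots,J_k/c)\\
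&\overset{(4)}{=}\sum_Gc(G)\,m_G(\omega^{q_1},\dots,\omega^{q_k}).
\end{align*}
In the sum over $(T,A)$, the edges of $A$ are distinct and lie outside $T$. In the sum over $(G,A)$, they are arbitrary.

(1) By law~(I), each $J_j$ is a cycle. For each tree $T$, substitute the expansion~\eqref{eq-fundamental} for every $J_j$ and use the multilinearity of $D$. Terms with a repeated edge vanish, being determinants with two equal columns.

(2) The map $(T,A)\mapsto(T\cup A,A)$ is a bijection onto the set of pairs $(G,A)$ for which $G\setminus A$ is a spanning tree. The corresponding terms are equal by Lemma~\ref{l-edges}, because $c(G)=c(T)\,c(a_1)\cdots c(a_k)$. By the same lemma, the other pairs $(G,A)$ contribute zero.

(3) This is the multilinearity of $m_G$.

(4) By law~(V), we have $\langle\gamma_l,J_j/c\rangle=\langle\gamma_l,\omega^{q_j}\rangle$ for all $l$ and $j$ in~\eqref{eq-form}.
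\end{proof}

It remains to see that a $k$-cyclic subgraph $G$ of nonzero multiplicity is valid relative to both $P$ and $Q$. The Gram matrix is symmetric, so $\mult_P^Q(G)=\mult_Q^P(G)$, and it is enough to consider~$Q$.

\begin{proof}[Proof of Theorem~\ref{th-main}]
By~\eqref{eq-values} and multilinearity,
$$
\mult_P^Q(G)=\sum_{a_1\in\omega^{q_1},\dots,a_k\in\omega^{q_k}}m_G(a_1,\dots,a_k).
$$
If some term is nonzero, then by Lemma~\ref{l-edges} its edges belong to $G$ and their removal leaves a spanning tree. So $G$ is valid relative to $Q$, and the theorem follows from Proposition~\ref{prop-main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
Suppose that a $k$-cyclic subgraph $G$ is not valid relative to $Q$. Then a nontrivial linear combination of $\omega^{q_1},\dots,\omega^{q_k}$ restricts to a coboundary on $G$, and hence is orthogonal to $\gamma_1,\dots,\gamma_k$. So the matrix $\big(\langle\gamma_l,\omega^{q_j}\rangle\big)$ is singular, and $\mult_P^Q(G)=0$ by \eqref{eq-form}--\eqref{eq-values}. The corollary follows from Proposition~\ref{prop-main}.
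\end{proof}

\section{Comparison to known proofs}
\label{sec-comparison}

The shortest earlier route known to us is the second method of Kassel and L\'evy \cite[Sec.~1.4.2]{KL}. Let us outline it in matrix language, adapted to $P\ne Q$. Let $B$ be the incidence matrix of $S$ with one vertex row deleted, $N_P$ the matrix obtained by appending the rows $\omega^{p_1},\dots,\omega^{p_k}$ to $B$, and $C$ the diagonal matrix of conductances. One has to:
\begin{itemize}
\item[(a)] solve the circuit in terms of vertex voltages, to identify $L_P^Q$ with the Schur complement of the invertible block $BCB^{\mathrm T}$ in $N_PCN_Q^{\mathrm T}$;
\item[(b)] apply Schur's determinant formula;
\item[(c)] expand $\det(N_PCN_Q^{\mathrm T})$ by the Cauchy--Binet formula;
\item[(d)] reduce each minor of $N_P$ and $N_Q$ of order $n+k-1$ to a determinant of order $k$, using fundamental cycles and the unimodularity of the incidence matrix of a tree, and check that disconnected subgraphs drop out and that the signs for $P$ and $Q$ agree;
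\item[(e)] evaluate $\det(BCB^{\mathrm T})$ by the classical matrix-tree theorem.
\end{itemize}
Our proof dispenses with (a), (b), and~(e). It uses plain multilinearity in place of~(c). In place of~(d), it uses Lemma~\ref{l-edges}, where the only matrix to be examined is either the identity or singular. The incidence matrix and determinants of order greater than $k$ never appear.

The first method of Kassel and L\'evy \cite[Sec.~1.4.1]{KL} shares the regrouping~(2) with our proof. Each tree $T$ defines the projection $x\mapsto\sum_{e\notin T}x(e)\gamma_{T,e}$ onto the space of cycles. The mean projection theorem, on which that method relies, computes the averages of all minors of these projections. We apply the projections only to currents, which every one of them fixes by~\eqref{eq-fundamental}. So there is no average to compute.

The proof in~\cite{PSS} uses (a), (b), and~(e), and replaces (c) and~(d) by constructions from statistical physics. The cohomological case is then reduced to the source-synchronized one by subdividing edges. Here no such reduction is needed, because Proposition~\ref{prop-main} allows arbitrary sources. On the other hand, those constructions also interpret the minors as parafermionic observables, which our argument does not address.

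\begin{thebibliography}{99}

\bibitem{CCK}
M.~J. Catanzaro, V.~Y. Chernyak, and J.~R. Klein,
\emph{Kirchhoff's theorems in higher dimensions and Reidemeister torsion},
Homology Homotopy Appl. \textbf{17} (2015), 165--189.

\bibitem{Chaiken}
S.~Chaiken,
\emph{A combinatorial proof of the all minors matrix tree theorem},
SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 319--329.

\bibitem{CIM}
E.~B. Curtis, D.~Ingerman, and J.~A. Morrow,
\emph{Circular planar graphs and resistor networks},
Linear Algebra Appl. \textbf{283} (1998), 115--150.

\bibitem{KL-Gr}
A.~Kassel and T.~L\'evy,
\emph{Determinantal probability measures on Grassmannians},
Ann. Inst. Henri Poincar\'e D \textbf{9} (2022), 659--732.

\bibitem{KL}
A.~Kassel and T.~L\'evy,
\emph{Determinantal random subgraphs},
Combinatorial Theory \textbf{6} (2026), no.~2, \#8. Section numbers refer to arXiv:2212.06819.

\bibitem{KW}
R.~W. Kenyon and D.~B. Wilson,
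\emph{Combinatorics of tripartite boundary connections for trees and dimers},
Electron. J. Combin. \textbf{16} (2009), \#R112.

\bibitem{Kirchhoff}
G.~Kirchhoff,
\emph{Ueber die Aufl\"osung der Gleichungen, auf welche man bei der Untersuchung der linearen Vertheilung galvanischer Str\"ome gef\"uhrt wird},
Ann. Phys. Chem. \textbf{72} (1847), 497--508.

\bibitem{LLY}
W.~Y. Lam, O.-H.~S. Lo, and C.~H. Yuen,
\emph{Period matrices and homological quasi-trees on discrete Riemann surfaces},
arXiv:2506.02317 (2025).

\bibitem{NS}
A.~Nerode and H.~Shank,
\emph{An algebraic proof of Kirchhoff's network theorem},
Amer. Math. Monthly \textbf{68} (1961), 244--247.

\bibitem{Newton}
T.~Newton,
\emph{All-minors matrix-tree theory for superport networks: completed quotient-incidence determinants and conductance-weighted subdivision extensions},
arXiv:2609.01672 (2026).

\bibitem{PSS}
P.~Pylyavskyy, S.~Shirokovskikh, and M.~Skopenkov,
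\emph{Matrix-tree theorem for cohomological electrical networks},
arXiv:2609.14385 (2026).

\end{thebibliography}

\end{document}
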